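\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Separating Dixmier and Connes-Dixmier traces]{A short proof that Dixmier and Connes-Dixmier traces form different classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sukochev, Usachev and Zanin that, on some positive operator from $\mathcal M_{1,\infty}$, the supremum of the Dixmier traces exceeds that of the Connes-Dixmier traces. Our operator even has singular values $O(1/n)$. The same argument yields their second main result, which separates the two notions of measurability on a Marcinkiewicz ideal.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

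J.~Dixmier~\cite{D} built non-normal traces on the Marcinkiewicz ideal $\mathcal M_\psi$ out of dilation invariant limits, under the assumption
\begin{equation}\label{slow}
\lim_{t\to\infty}\frac{\psi(2t)}{\psi(t)}=1.
\end{equation}
A.~Connes~\cite[IV.2.$\beta$]{C} produced such limits by logarithmic averaging, and the resulting traces are known as Connes-Dixmier traces~\cite{LSS}. F.~Sukochev, A.~Usachev and D.~Zanin~\cite{SUZ} showed that a positive operator from $\mathcal M_{1,\infty}$ separates the two classes, and that for a suitable $\psi$ the classes also have different positive measurable operators. We reprove these results as Theorems~\ref{main} and~\ref{second}.

The idea is to let the normalized partial sums of the singular values oscillate like a slow sine wave. A Dixmier trace can pick out the crests of this wave. A Connes-Dixmier trace sees only its logarithmic mean, which has a smaller amplitude.

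\subsection{Generalized limits}
A generalized limit on the real space $l_\infty$, or on $L_\infty=L_\infty(0,\infty)$, is a positive linear functional which agrees with the limit at infinity whenever that limit exists. Its value at $x$ lies between $\liminf x$ and $\limsup x$. By the Hahn-Banach theorem, each of these two bounds is attained by some generalized limit.

For $m\ge1$ and $x=(x_n)_{n\ge0}\in l_\infty$ put
$$(\sigma_mx)_n=x_{\lfloor n/m\rfloor},\qquad (\delta_mx)_n=x_{mn}.$$
Both operators are positive and preserve limits. Moreover, $\sigma_m\sigma_l=\sigma_{ml}$, $\delta_m\delta_l=\delta_{ml}$ and $\delta_m\sigma_m={\rm id}$. A generalized limit $\omega$ on $l_\infty$ is dilation invariant if $\omega\circ\sigma_m=\omega$ for all $m$.

Let $\pi x\in L_\infty$ be the step function equal to $x_n$ on $(n,n+1]$, and let
$$(Mf)(t)=\frac1{\log t}\int_1^tf(s)\,\frac{ds}s=\frac1u\int_0^uf(e^v)\,dv,\qquad u=\log t,\quad f\in L_\infty.$$
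If $f$ tends to zero at infinity, then so does $Mf$. For each generalized limit $\gamma$ on $L_\infty$, the functional $\gamma\circ M\circ\pi$ is a dilation invariant generalized limit~\cite{C}. Indeed, $(\pi\sigma_mx)(t)=(\pi x)(t/m)$, so $M\pi\sigma_mx-M\pi x=O(1/\log t)$.

We shall use the Markov-Kakutani theorem~\cite[Theorem V.10.6]{DS}: \emph{commuting continuous affine self-maps of a non-empty compact convex subset of a Hausdorff locally convex space have a common fixed point.}

\subsection{Marcinkiewicz ideals and their traces}
Let $\mu(k,T)$, $k\ge0$, be the singular values, in non-increasing order, of a compact operator $T$ on a separable infinite-dimensional Hilbert space. Throughout, $\psi:[0,\infty)\to[0,\infty)$ is an increasing, unbounded, concave function with $\psi(0+)=0$ which satisfies~\eqref{slow}. The ideal $\mathcal M_\psi$ consists of those $T$ for which the sequence $a(T)$ given by
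$$a_n(T)=\frac1{\psi(n+1)}\sum_{k=0}^n\mu(k,T),\qquad n\ge0,$$
is bounded. The choice $\psi(t)=\log(1+t)$ gives $\mathcal M_{1,\infty}$.

For a dilation invariant generalized limit $\omega$, the Dixmier trace ${\rm Tr}_\omega$ is the linear extension (see~\cite{D,KSS}) of
$${\rm Tr}_\omega(T)=\omega(a(T)),\qquad 0\le T\in\mathcal M_\psi.$$
We write $\mathcal D$ for the set of these traces. The Connes-Dixmier traces are those with $\omega=\gamma\circ M\circ\pi$, and they form a subset $\mathcal C\subseteq\mathcal D$.

The strictness of this inclusion on $\mathcal M_{1,\infty}$ was also obtained by A.~Pietsch~\cite{P1,P2}, in a study of shift-invariant functionals and density characters. For the restrictions of both classes to the weak trace class $\mathcal L_{1,\infty}=\{T:\mu(n,T)=O(1/n)\}$, and their description by Banach limits, see~\cite{SSUZ}. The proof in~\cite{SUZ} uses a lacunary step function. It passes to functionals on function spaces, invokes a distance formula from~\cite{LSS} and a vanishing lemma from~\cite{KSS}, and then computes and maximizes a logarithmic mean interval by interval. Here a fixed point argument and one elementary integral take the place of these steps.

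The oscillation $\sin\log\log t$ that we use is a familiar source of non-measurable operators; see, for example,~\cite{KLPS}. Our observation is that it already separates $\mathcal C$ from $\mathcal D$. We shall specify operators through their partial sums.

\begin{lemma}\label{build}
Let $S$ be a real function such that $S'(t)>0$ and $S''(t)\le0$ for large $t$, and $S'(t)\to0$ as $t\to\infty$. There is a positive compact operator $T$ with $\mu(k,T)\le S'(k)$ for large $k$ and
$$\sum_{k=0}^n\mu(k,T)=S(n+1)+O(1).$$
\end{lemma}

\begin{proof}
Take an integer $N$ such that $S'>0$ and $S''\le0$ on $[N,\infty)$. Put $d_k=S(k+1)-S(k)\le S'(k)$ for $k\ge N$, and $d_k=d_N$ for $k<N$. This sequence is non-increasing, tends to zero and has telescoping sums, so $T={\rm diag}(d_k)$ will do.
\end{proof}

\subsection{Measurability}
\begin{definition}
An operator from $\mathcal M_\psi$ is Dixmier measurable if all traces from $\mathcal D$ agree on it. It is Connes-Dixmier measurable if all traces from $\mathcal C$ agree on it.
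\end{definition}

For positive operators from $\mathcal M_{1,\infty}$ these notions coincide~\cite[Corollary 3.9]{LSS}. This is why Theorem~\ref{second} requires a different $\psi$.

\section{Not every Dixmier trace is a Connes-Dixmier trace}

The next lemma is essentially known, and inequality~\eqref{mono} already appears in the proof of~\cite[Theorem 2.8]{LSS}. The Markov-Kakutani theorem is a standard way to obtain invariant limits (see~\cite{CPS}). Applying it to limits with a prescribed value gives a direct proof.

\begin{lemma}\label{top}
For every $0\le T\in\mathcal M_\psi$ we have
$$\max_{{\rm Tr}_\omega\in\mathcal D}{\rm Tr}_\omega(T)=\limsup_{n\to\infty}a_n(T).$$
\end{lemma}

\begin{proof}
Write $a=a(T)$ and $A=\limsup a_n$. No generalized limit of $a$ exceeds $A$. The partial sums are non-decreasing, so iterating~\eqref{slow} gives, for fixed $m$ and $k\to\infty$,
\begin{equation}\label{mono}
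a_k\le\frac{\psi(m(k+1))}{\psi(k+1)}\,a_n=a_n+o(1)\qquad\text{whenever } k\le n<m(k+1).
\end{equation}
In particular, $a\le\delta_ma+o(1)$.

The set $K$ of generalized limits $\gamma$ on $l_\infty$ with $\gamma(a)=A$ is non-empty, convex and weak$^*$ compact. For $\gamma\in K$ we have $A=\gamma(a)\le\gamma(\delta_ma)\le A$. Thus the commuting, affine, weak$^*$ continuous maps $\gamma\mapsto\gamma\circ\delta_m$ send $K$ into itself, and they have a common fixed point $\omega\in K$. It is dilation invariant, because $\omega\circ\sigma_m=\omega\circ\delta_m\circ\sigma_m=\omega$. Finally, ${\rm Tr}_\omega(T)=\omega(a)=A$.
\end{proof}

We can now prove~\cite[Theorem 2.2]{SUZ}, with an operator from the smaller ideal $\mathcal L_{1,\infty}$.

\begin{theorem}\label{main}
There is a positive operator $T_0\in\mathcal L_{1,\infty}\subset\mathcal M_{1,\infty}$ for which
$$\sup_{{\rm Tr}_\omega\in\mathcal D}{\rm Tr}_\omega(T_0)=3>2+\frac1{\sqrt2}=\sup_{{\rm Tr}_\omega\in\mathcal C}{\rm Tr}_\omega(T_0).$$
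In particular, $\mathcal C\ne\mathcal D$.
\end{theorem}

\begin{proof}
Let $S(t)=u\,(2+\sin\log u)$, where $u=\log t$. Then
$$tS'(t)=2+\sin\log u+\cos\log u\in[\tfrac12,4],\qquad t^2S''(t)=-tS'(t)+O(1/u).$$
So Lemma~\ref{build} applies and yields a positive $T_0\in\mathcal L_{1,\infty}$. The sequence $a=a(T_0)$ satisfies $a_n=2+\sin\log\log(n+1)+o(1)$. Since the derivative of $\log\log t$ tends to zero,
$$(\pi a)(t)=2+\sin\log u+o(1).$$
Hence $\limsup a_n=3$, and by Lemma~\ref{top} this is the supremum over $\mathcal D$. On the other hand,
$$(M\pi a)(t)=2+\frac1u\int_0^u\sin\log v\,dv+o(1)=2+\frac{\sin\log u-\cos\log u}2+o(1).$$
The supremum over $\mathcal C$ is the upper limit of this function, which is $2+1/\sqrt2$.
\end{proof}

\begin{remark}
The mechanism is that $(\log t)^i$ is an eigenfunction of $M$ with eigenvalue $1/(1+i)$, whose modulus is less than one. The operator used in~\cite{SUZ} gives a larger ratio of the two suprema, but it lies outside $\mathcal L_{1,\infty}$.
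\end{remark}

\section{Connes-Dixmier measurability does not imply Dixmier measurability}

We first recover the criterion~\cite[Theorem 3.3]{SUZ}. The example that follows does not depend on it.

\begin{theorem}\label{criterion}
An operator $0\le T\in\mathcal M_\psi$ is Dixmier measurable precisely when the sequence $a(T)$ converges.
\end{theorem}

\begin{proof}
If $a=a(T)$ converges, then every Dixmier trace of $T$ equals its limit. For the converse it suffices, by Lemma~\ref{top}, to find a Dixmier trace whose value at $T$ is $B=\liminf a_n$. Taking $k=\lfloor n/m\rfloor$ in~\eqref{mono} gives $\sigma_ma\le a+o(1)$. So a generalized limit $\gamma$ with $\gamma(a)=B$ satisfies $B\le\gamma(\sigma_ma)\le\gamma(a)=B$. The commuting maps $\gamma\mapsto\gamma\circ\sigma_m$ therefore preserve the non-empty, convex, weak$^*$ compact set of such $\gamma$. A common fixed point defines the required trace.
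\end{proof}

Now let $\psi$ be the function chosen in~\cite{SUZ}:
$$\psi(t)=2^{\sqrt{\log_2(1+t)}}-1=e^{b\sqrt{\log(1+t)}}-1,\qquad b=\sqrt{\log2}.$$
It is increasing, and it is concave because, with $y=(\log(1+t))^{-1/2}$,
$$(1+t)\frac{\psi''(t)}{\psi'(t)}=\frac{by-y^2}2-1<0.$$
Also $\psi(t)\sim e^{b\sqrt{\log t}}$ as $t\to\infty$, so~\eqref{slow} holds. For this $\psi$ the wave oscillates faster, and averaging removes it completely. This gives~\cite[Theorem 3.4]{SUZ}.

\begin{theorem}\label{second}
For $\psi(t)=2^{\sqrt{\log_2(1+t)}}-1$, some positive operator $T_1\in\mathcal M_\psi$ is Connes-Dixmier measurable, although $a(T_1)$ diverges and $T_1$ is not Dixmier measurable.
\end{theorem}

\begin{proof}
Let $S(t)=e^r(2+\sin r)$, where $r=b\sqrt{\log t}$. Since $dr/dt=b^2/(2tr)$,
$$S'(t)=\frac{b^2e^r}{2tr}\,(2+\sin r+\cos r),\qquad \frac{tS''(t)}{S'(t)}=-1+O(1/r).$$
Thus $S'$ is positive and tends to zero, and $S''<0$ for large $t$. Let $T_1$ be the operator from Lemma~\ref{build}, and let $a=a(T_1)$. As $\psi(t)\sim e^r$ and $dr/dt\to0$, we have
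$$(\pi a)(t)=2+\sin r+o(1).$$
So $T_1\in\mathcal M_\psi$, $\liminf a_n=1$ and $\limsup a_n=3$. The substitution $w=b\sqrt{\log s}$ in the definition of $M$ gives
$$(M\pi a)(t)=2+\frac2{r^2}\int_0^rw\sin w\,dw+o(1)=2+\frac{2(\sin r-r\cos r)}{r^2}+o(1),$$
which tends to $2$. Every trace from $\mathcal C\subseteq\mathcal D$ therefore equals $2$ on $T_1$, whereas by Lemma~\ref{top} some trace from $\mathcal D$ equals $3$ on $T_1$.
\end{proof}

\end{document}
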